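\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\ea}[1]{\langle #1 \rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp thresholds for Ollivier-Ricci curvature convergence in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graph sampled from a curved space remembers the curvature only at certain scales. The Ollivier curvature of a random geometric graph of density $n$ in a $D$-dimensional Riemannian manifold is known to converge to Ricci curvature if the connection radius $\e_n$ and the ball radius $\delta_n$ shrink slowly enough. Here we find the exact thresholds. With edges weighted by their lengths and $\delta_n\log n\to0$, convergence in $L^1$ holds in every manifold if and only if $n\e_n^D\delta_n^{D-1}\to\infty$ and $n\delta_n^{D+4}\to\infty$. For the rescaled hop distance we find the exact range of scaling exponents in every dimension. It depends on whether $\delta_n$ is a whole number of hops. Graphs of constant average degree lie outside these ranges. We show that if Ollivier curvature is defined from the unweighted graph alone, it converges at every constant average degree above the percolation threshold.
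\end{abstract}

\maketitle

\section{Introduction}

Ricci curvature controls how nearby balls in a Riemannian manifold move relative to each other. Ollivier~\cite{ollivier} turned this property into a definition that makes sense in graphs. His curvature is now used to study the latent geometry of networks and point clouds, and to build discrete gravitational actions. In all these uses one needs to know how dense a graph must be, and how large a part of it must be examined, for the measured number to be the curvature of the space behind the graph.

Van der Hoorn, Cunningham, Lippner, Trugenberger, and Krioukov~\cite{source,hoorn} gave the first sufficient conditions. They considered random geometric graphs with connection radius $n^{-\alpha}$ and balls of radius $n^{-\beta}$. For edges weighted by manifold distances, they proved convergence to Ricci curvature if $\alpha+2\beta<1/D$. For the rescaled hop distance, they proved it if $D=2$ and $3\beta<\alpha<(1-3\beta)/2$. Their simulations suggested that convergence extends much further, even to constant average degree. They left open the true boundaries of the convergence region and the case of constant degree.

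Later work has added nonasymptotic error bounds and global curvature lower bounds~\cite{trillosweber}, weighted manifolds~\cite{arnaudon}, scalar curvature~\cite{hickok}, and the Einstein-Hilbert action~\cite{kelly}. As far as we know, none of it enlarges these ranges of exponents or proves a matching necessary condition. At constant degree, the closest result is due to Dubin, Gorski, and Michelen~\cite{dubin}, who showed that the rescaled giant component converges to the manifold in the Gromov-Hausdorff sense. Their theorem gives distances to any fixed accuracy, whereas curvature at scale $n^{-\beta}$ requires accuracy $o(n^{-3\beta})$.

Here we determine the boundaries for both weightings in all dimensions. We also prove convergence at every supercritical constant degree, for a version of Ollivier curvature that depends only on the unweighted graph.

We recall the definitions in Sec.~\ref{sec:curvature} and describe the sources of error in Sec.~\ref{sec:mesoscopic}. The results are stated in Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:discussion}. The appendices contain the proofs.

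\section{Graph curvature definitions}\label{sec:curvature}

\subsection{Ollivier curvature}

The Wasserstein distance between probability distributions on a metric space is
\begin{equation}
W(\mu,\nu)=\inf_\pi\int d(z,w)\,d\pi(z,w)=\sup_\phi\int\phi\,d(\nu-\mu),
\end{equation}
where $\pi$ runs over transport plans (couplings) and $\phi$ over $1$-Lipschitz functions.

Let $M$ be a smooth closed connected Riemannian manifold of dimension $D\ge2$. Fix $x\in M$ and a unit tangent vector $v$ at $x$, and let $y=\exp_x(\delta v)$. If $\mu^M_x,\mu^M_y$ are the normalized volumes on the balls $B_M(x,\delta),B_M(y,\delta)$, then~\cite{ollivier}
\begin{equation}\label{eq:ollivier}
\kappa_M(x,y):=1-\frac{W_M(\mu^M_x,\mu^M_y)}{\delta}=\delta^2\,\frac{\Ric(v,v)}{2(D+2)}+O(\delta^3).
\end{equation}

\subsection{Random geometric graphs}

We use the setting of~\cite{source}. Let $0<\e_n\le\delta_n\to0$ and $y=\exp_x(\delta_nv)$. The vertices of the random geometric graph (RGG) $G$ are $x$, $y$, and the points of a Poisson process of rate $n$ in $M$. Two vertices $i,j$ are linked if $d_M(i,j)\le\e_n$. Edges carry either \emph{space distance weights} $w_{ij}=d_M(i,j)$ or \emph{$\e_n$-weights} $w_{ij}=\e_n$, and $d_G$ is the weighted shortest path distance. Let $\mu_x^G,\mu_y^G$ be uniform on the closed graph balls $B_G(x,\delta_n),B_G(y,\delta_n)$, and put
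\begin{equation}\label{eq:kappa}
\kappa_G(x,y)=1-\frac{W_G(\mu^G_x,\mu^G_y)}{\delta_n}.
\end{equation}
If $x$ and $y$ are disconnected we set $\kappa_G=-1$. Any fixed nonzero value gives the same theorems, and the convergence statements also hold with the value $0$. The question is when
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\left\langle\left|\frac{\kappa_G(x,y)}{\delta_n^2}-\frac{\Ric(v,v)}{2(D+2)}\right|\right\rangle=0,
\end{equation}
where $\ea{\cdot}$ is expectation. We write $f\ll g$ if $f/g\to0$, and $f\sim g$ if $f/g$ has a limit in $(0,\infty)$. The power-law scalings are
\begin{equation}\label{eq:power}
\e_n\sim n^{-\alpha},\qquad\delta_n\sim n^{-\beta},\qquad0<\beta\le\alpha.
\end{equation}

\section{Mesoscopic graph neighborhoods}\label{sec:mesoscopic}

Curvature changes the transport cost by a relative amount of order $\delta_n^2$. Three effects compete with this signal.

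The first is \emph{sampling noise}. A ball contains about $n\delta_n^D$ vertices, so its center of mass fluctuates by a relative amount $(n\delta_n^D)^{-1/2}$.

The second is \emph{stretch}. Graph paths zigzag, and hops fall short of the full length $\e_n$. At large degree this lengthens paths by a relative amount $(n\e_n^D)^{-2/(D-1)}$ for distance weights and $(n\e_n^D)^{-2/(D+1)}$ for $\e_n$-weights. The latter exponent is familiar from work on hop distances in flat space~\cite{diaz,dani}.

The third is \emph{rounding}. With $\e_n$-weights, distances are rounded up to multiples of $\e_n$. This is a relative error $\e_n/\delta_n$ in a typical distance, which explains the condition $\alpha>3\beta$ in~\cite{source}. A good transport plan, however, moves almost all mass over distances just below multiples of $\e_n$, and so pays much less.

Our results show that there are no other obstructions.

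\section{Results}\label{sec:results}

\subsection{Space distance weights}

\begin{theorem}\label{thm:weighted}
Use space distance weights, and suppose that $\delta_n\log n\to0$. If
\begin{equation}\label{eq:cond1}
n\e_n^D\delta_n^{D-1}\to\infty\qquad\text{and}\qquad n\delta_n^{D+4}\to\infty,
\end{equation}
then \eqref{eq:main} holds for all $M,x,v$. If either condition fails, then \eqref{eq:main} fails for all $x,v$ in every locally symmetric $M$, and in particular in every $M$ of constant curvature.
\end{theorem}

For the scalings~\eqref{eq:power}, the exact region is therefore
\begin{equation}
D\alpha+(D-1)\beta<1,\qquad(D+4)\beta<1.
\end{equation}
In every dimension it strictly contains the region $D\alpha+2D\beta<1$ of~\cite{source}. For one-hop balls, $\e_n=\delta_n$, the bound $\alpha<1/(3D)$ becomes $\alpha<1/\max\{D+4,2D-1\}$.

The simulations in~\cite{source} showed apparent convergence on surfaces of constant curvature at $\beta=1/4$ and $\alpha\in\{1/4,1/2\}$. By Theorem~\ref{thm:weighted}, \eqref{eq:main} is false at both points. Those simulations display averages over many graphs, which hide the sampling noise.

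\subsubsection*{Proofs}

The earlier proofs replace each graph ball by a manifold ball and use the triangle inequality for $W$. This charges the full distance between a vertex and the piece of space it represents. But mass is already traveling a distance $\delta_n$ in the direction $v$. Displacements along $v$ contribute only through their mean, and a sideways displacement $h$ costs only $h^2/\delta_n$. What remains is a matching problem with quadratic cost in dimension $D-1$. Related gains for transport between different distributions appear in~\cite{manole,hundrieser}.

To remove the curved geometry, we show that optimal dual functions $\phi$ converge uniformly to a linear function. A perturbation of total mass $O(\delta_n^2)$ then affects the cost, to leading order, only through the centers of mass. Appendix~\ref{app:tools} gives this reduction, and Appendix~\ref{app:weighted} constructs the plan. Appendix~\ref{app:necessity} proves necessity, using the central limit theorem and a count of nearly straight paths.

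\subsection{$\e_n$-weights}

\begin{theorem}\label{thm:hop}
Use $\e_n$-weights and the scalings~\eqref{eq:power}, in any dimension $D\ge2$.

(a) Suppose that $\delta_n/\e_n$ is an integer for every $n$. Then \eqref{eq:main} holds for all $M,x,v$ if and only if
\begin{equation}\label{eq:cond2a}
\alpha>\beta,\qquad D\alpha+(D+1)\beta<1,\qquad(D+4)\beta<1.
\end{equation}

(b) Equation~\eqref{eq:main} holds for all $M,x,v$ and all sequences satisfying~\eqref{eq:power} if and only if
\begin{equation}\label{eq:cond2b}
\alpha>\max\left\{\frac32,\frac{D+7}{D+3}\right\}\beta,\qquad D\alpha+(D+1)\beta<1.
\end{equation}
\end{theorem}

Note that \eqref{eq:cond2b} implies \eqref{eq:cond2a}. For $D=2$, the earlier bound $\beta<1/9$ becomes $\beta<1/6$ in (a) and $\beta<5/33$ in (b). The necessity of $\alpha>\beta$ confirms the expectation in~\cite{source} that unweighted graphs require mesoscopic balls. The first condition in~\eqref{eq:cond2b} arises because the worst relative cost of rounding is of order $(\e_n/\delta_n)^\gamma$, where
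\begin{equation}
\gamma=\min\{4,(D+3)/2\}.
\end{equation}
The proof is in Appendix~\ref{app:hop}.

\subsection{Ultrasparse graphs}

Both theorems exclude constant average degree. There the stretch is of order one, and $\delta_n$ is the wrong denominator in~\eqref{eq:kappa}. We therefore let the graph supply its own length scale. For connected $x,y$, let $d_G$ be the hop count, let $h=d_G(x,y)$, take $\mu^G_x,\mu^G_y$ uniform on $B_G(x,h),B_G(y,h)$, and define
\begin{equation}
\kappa^*_G(x,y)=1-\frac{W_G(\mu_x^G,\mu_y^G)}{h}.
\end{equation}
The denominator is the one used in~\cite{ollivier,hoorn}. Computing $\kappa_G^*$ requires no knowledge of $M$, $\e_n$, or the positions of the vertices. Let $\lambda_c$ be the critical rate for percolation of the RGG in $\R^D$ with connection radius $1$.

\begin{theorem}\label{thm:sparse}
Let $n\e_n^D=\lambda$ for a fixed $\lambda>\lambda_c$, and let $\delta_n\sim n^{-\beta}$ with $0<\beta<1/[32D(D+2)]$. For all $M,x,v$, the probability that $x$ and $y$ are connected has a positive limit. Conditionally on this event, \eqref{eq:main} holds with $\kappa_G^*$ in place of $\kappa_G$.
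\end{theorem}

As in~\cite{dubin}, we glue together almost flat patches. Our patches are so small that the graph in each can usually be coupled to coincide with a Euclidean RGG. This lets us transfer the polynomial error bounds of de Lima and Valesin~\cite{delima} to $M$. The proof is in Appendix~\ref{app:sparse}.

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:weighted} and~\ref{thm:hop} give the exact ranges of exponents in which the two convergence theorems of~\cite{source} are true. Theorem~\ref{thm:sparse} shows that, with the intrinsic normalization, unweighted graphs of any supercritical constant average degree recover Ricci curvature at polynomially small scales.

There are three caveats. First, the thresholds concern the definition~\eqref{eq:kappa} and the mode of convergence~\eqref{eq:main}. The mean $\ea{\kappa_G}/\delta_n^2$ alone may converge in a larger region. Second, we prove failure outside the stated regions in locally symmetric spaces. This shows that the theorems cannot be extended, but we do not prove failure in each individual manifold. Third, we have not optimized the range of $\beta$ in Theorem~\ref{thm:sparse}. We expect the true threshold for $\kappa_G^*$ to depend on the fluctuation exponents of first-passage percolation, which are unknown in this model.

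\appendix

\section{Reduction to flat space}\label{app:tools}

In Appendices~\ref{app:tools}--\ref{app:hop} we measure lengths in units of $\delta=\delta_n$. The rate, the connection radius, and the degree scale become
\[
N=n\delta^D,\qquad\eta=\e_n/\delta\le1,\qquad k=N\eta^D.
\]
Put $p=(D-1)/2$ and $r=1$ for distance weights, and $p=(D+1)/2$ and $r=\eta\lfloor1/\eta\rfloor$ for $\e_n$-weights. Then $B_G(x,1)\subseteq B_M(x,r)$, and we let $\mu^M_x,\mu^M_y$ refer to balls of radius $r$. In every case considered below, $r\to1$. With $s=k^{-1/p}$, the conditions~\eqref{eq:cond1}, and likewise the last two conditions in~\eqref{eq:cond2a}, read
\begin{equation}\label{eq:noise}
s\ll\delta^2,\qquad N^{-1/2}\ll\delta^2.
\end{equation}

Constants $c,C>0$ do not depend on $n$, and $\|\cdot\|$ is the total variation norm. An event is \emph{overwhelming} if it fails with probability $O(n^{-K})$ for every $K$. We use Chernoff bounds and the Mecke formula~\cite{last} freely.

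\subsection{Coordinates}

Let $t$ be the signed distance to the hypersurface $\exp_x(v^\perp)$ near $x$, and let $u\in v^\perp$ parametrize the foot point. In the coordinates $z=(t,u)$ we have $x=0$ and $y=e:=(1,0)$, and the metric is $dt^2+g_{ij}\,du^idu^j$. The second fundamental form of the hypersurface vanishes at $x$, and so do all first derivatives of $g_{ij}$. In our units, $g_{ij}$ is therefore within $O(\delta^2)$ of the identity in $C^1$ on bounded sets.

It follows that distances and volumes are Euclidean up to factors $1+O(\delta^2)$. For two points of a bounded set with coordinate differences $\Delta t,\Delta u$,
\begin{equation}\label{eq:metric}
(\Delta t)^2+\tfrac12|\Delta u|^2\le d_M^2\le(\Delta t)^2+2|\Delta u|^2,
\qquad\text{so}\qquad d_M\le\Delta t+\frac{|\Delta u|^2}{\Delta t}\quad\text{if }\Delta t>0.
\end{equation}
These estimates are uniform in the base point and direction. Let $U=\{|z|\le10\}$, let $B$ be the Euclidean unit ball, and let $\nu_0,\nu_1$ be the normalized Lebesgue measures on $rB$ and $rB+e$. Define
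\[
L(\mu,\nu)=\int t\,d(\nu-\mu),\qquad\Ex(\mu,\nu)=W_G(\mu,\nu)-L(\mu,\nu).
\]
The \emph{excess} $\Ex$ is nonnegative because $d_G\ge d_M\ge\Delta t$. We write $L_G,\Ex_G$ for the values at $(\mu^G_x,\mu^G_y)$, and $L_M=L(\mu^M_x,\mu^M_y)$.

Let $T$ be the composition of $\exp_x^{-1}$, parallel transport to $y$, and $\exp_y$. We use two estimates from Ollivier's proof of~\eqref{eq:ollivier}, which is also the origin of the test function $t$ (see Proposition~6 and Example~7 in~\cite{ollivier}). First, $T_*\mu_x^M$ has density $1+O(\delta^3)$ with respect to $\mu_y^M$. Second, $d_M(z,Tz)=1-\delta^2q(u)/2+O(\delta^3)$, where $q$ is a quadratic form of trace $\Ric(v,v)$. Since $Tz=z+e+O(\delta^2)$, Eq.~\eqref{eq:metric} gives
\begin{equation}\label{eq:LM}
t(Tz)-t(z)=1-\frac{\delta^2}{2}q(u)+O(\delta^3),\qquad
L_M=1-r^2\delta^2\frac{\Ric(v,v)}{2(D+2)}+O(\delta^3).
\end{equation}

\subsection{Graph distances}

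\begin{lemma}\label{lem:stretch}
(i) Let $\sigma\to0$ with $k\sigma^{(D+1)/2}\gg\log n$. On an overwhelming event, any two vertices $z,w\in U$ are joined by a path that has at most $\lceil d_M(z,w)/(\eta(1-\sigma))\rceil$ edges and length at most $d_M(z,w)+C\sqrt\sigma$.

(ii) Fix $z,w\in U$ and a Poisson process of rate at least $N/3$. Outside an event of probability $C\eta^{-1}e^{-ck}$, there is a path from $z$ to $w$ through points of this process, with steps at most $\eta$ and length at most $d_M(z,w)+X$, where $\ea{X^2}\le Ck^{-4/(D-1)}$.
\end{lemma}

\begin{proof}
Use coordinates based at $z$ in which $w=(d,0)$.

(i) Divide $[0,d]$ into $\lceil d/(\eta(1-\sigma))\rceil$ equal parts. Around each interior division point $t_j$ take the cylinder $|t-t_j|\le\sigma\eta/4$, $|u|\le\sqrt\sigma\eta/8$. It is empty with probability at most $\exp(-ck\sigma^{(D+1)/2})$. Choose a vertex in each cylinder. By~\eqref{eq:metric}, the squared distance between consecutive vertices is at most $\eta^2[(1-\sigma/2)^2+\sigma/8]\le\eta^2$. There are $O(1/\eta)$ steps, and each exceeds the spacing by at most $C\sqrt\sigma\eta$. The expected number of vertex pairs for which the construction fails is at most $CN^2\eta^{-1}\exp(-ck\sigma^{(D+1)/2})$, and $N,\eta^{-1}\le n$.

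(ii) If $d\le\eta$, use one edge. Otherwise divide $[0,d]$ into an odd number of equal intervals with length in $[\eta/7,\eta/5]$. Over each even-numbered interval choose the point with the smallest $|u|$, and call this value $\rho_j$. Then
\[
\mathrm{Prob}[\rho_j>a\eta]\le\exp(-cka^{D-1}),\qquad a\le1/10.
\]
Discard the event that some $\rho_j>\eta/10$. Consecutive points have $\eta/7\le\Delta t\le3\eta/5$, so they are linked. By~\eqref{eq:metric} we may take $X=C\eta^{-1}\sum_j\min(\rho_j,\eta/10)^2$. The sum has $O(1/\eta)$ terms, each with $L^2$ norm at most $C\eta^2k^{-2/(D-1)}$.
\end{proof}

\subsection{Graph balls}

Let $\bar\mu_x,\bar\mu_y$ be uniform on the Poisson points in $B_M(x,r),B_M(y,r)$, and put
\[
b_n=\ea{\|\mu_x^G-\bar\mu_x\|+\|\mu_y^G-\bar\mu_y\|}.
\]
For distance weights, Lemma~\ref{lem:stretch}(ii) shows that a vertex at distance $1-a$ from $x$ is missing from $B_G(x,1)$ with probability at most $\min(1,Cs^2/a^2)+C\eta^{-1}e^{-ck}$. For $\e_n$-weights, on the event of Lemma~\ref{lem:stretch}(i), no vertex of $B_M(x,r(1-\sigma))$ is missing. Integrating over the ball, we get
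\begin{equation}\label{eq:balls}
b_n\le\begin{cases}C(s+\eta^{-1}e^{-ck}+1/N)&\text{for distance weights},\\
C(\sigma+1/N)&\text{for $\e_n$-weights, with any $\sigma$ as in Lemma~\ref{lem:stretch}(i)}.\end{cases}
\end{equation}
For each bounded nonrandom function $F$,
\begin{equation}\label{eq:test}
\left\langle\left|\int F\,d(\mu_x^G-\mu_x^M)\right|\right\rangle\le C\sup|F|\,(b_n+N^{-1/2}),
\end{equation}
and the same holds at $y$.

Now assume~\eqref{eq:noise}. For distance weights, $k\gg1/\delta\gg\log n$, so Lemma~\ref{lem:stretch}(i) applies with some $\sigma\to0$. For $\e_n$-weights, the scalings are power laws, so we can fix $a>0$ such that, for large $n$,
\begin{equation}\label{eq:sigma}
\sigma:=\delta^2n^{-a}\quad\text{satisfies}\quad k\sigma^{(D+1)/2}\ge n^a,\qquad N\sigma^2\ge n^a.
\end{equation}
In both cases $b_n\ll\delta^2$, and hence $\ea{|L_G-L_M|}\ll\delta^2$.

The complement of an overwhelming event does not contribute to~\eqref{eq:main}. Indeed, $|\kappa_G|$ is at most one plus the number of vertices, $\delta\ge n^{-1/D}$, and the Cauchy-Schwarz inequality applies. By~\eqref{eq:LM}, it thus remains to show that $\ea{\Ex_G1_{\mathcal A}}\ll\delta^2$ for some overwhelming event $\mathcal A$.

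\subsection{Stability of the excess}

\begin{lemma}\label{lem:stability}
Assume~\eqref{eq:noise}, and for $\e_n$-weights assume also $\eta\to0$. Let $\hat\mu_0,\hat\mu_1$ be random distributions on vertices in $rB$ and $rB+e$ such that
\begin{equation}\label{eq:tv}
\ea{\|\hat\mu_0-\mu^G_x\|+\|\hat\mu_1-\mu^G_y\|}=O(\delta^2).
\end{equation}
If $\ea{\Ex(\hat\mu_0,\hat\mu_1)1_{\mathcal A}}\ll\delta^2$ for an overwhelming event $\mathcal A$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stretch}(i), and Chernoff bounds on a slowly refining grid. After shrinking $\mathcal A$, the following hold on $\mathcal A$ with nonrandom error terms: $d_G(z,w)\le|z-w|+o(1)$ for all vertices in $U$, and $\mu_x^G,\mu_y^G$ are within $o(1)$ of $\nu_0,\nu_1$ in Euclidean Wasserstein distance. Let $\phi$ be an optimal dual function for $W_G(\mu^G_x,\mu^G_y)$, defined on all vertices in $U$, with $\phi(x)=0$.

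We claim that $|\phi-t|=o(1)$ on the supports of the four measures in~\eqref{eq:tv}, uniformly on $\mathcal A$. If not, choose a sequence of outcomes violating the claim. The functions $z\mapsto\min_w[\phi(w)+|z-w|]$ are Euclidean $1$-Lipschitz and equal $\phi+o(1)$ at the vertices. A subsequence converges locally uniformly to a $1$-Lipschitz function $\Phi$ with $\Phi(0)=0$.

Since $W_G\ge L_G\to1$, the average of $\Phi(z+e)-\Phi(z)$ over $B$ is at least $1$. So $\Phi$ increases at unit speed along each segment $[z,z+e]$ with $z\in B$. On the convex union of these segments, $\partial_t\Phi=1$ and $|\nabla\Phi|\le1$ force $\nabla_u\Phi=0$ almost everywhere. Thus $\Phi=t$ there. All four supports lie within $o(1)$ of this set, a contradiction.

By the claim and duality, on $\mathcal A$ we have
\[
\Ex_G=\int(\phi-t)\,d(\mu^G_y-\mu^G_x)\le\Ex(\hat\mu_0,\hat\mu_1)+o(1)\big(\|\hat\mu_0-\mu^G_x\|+\|\hat\mu_1-\mu^G_y\|\big).
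\]
Taking expectations completes the proof.
\end{proof}

Thin the Poisson process on $\{|z|\le50\}$ to a process $P'$ with constant rate $(1-C\delta^2)N$ with respect to Lebesgue measure. The uniform distributions on $P'\cap rB$ and $P'\cap(rB+e)$ satisfy~\eqref{eq:tv}. This is because $b_n\ll\delta^2$, the thinning removes a fraction $O(\delta^2)$ of the points, and the Euclidean and Riemannian balls differ by volume $O(\delta^2)$.

\section{Convergence in distance-weighted RGGs}\label{app:weighted}

Here we prove the first half of Theorem~\ref{thm:weighted}. Let $W_2$ be the quadratic Wasserstein distance. If $\nu$ is a log-concave distribution on a convex set of diameter $\ell$, and $f$ is a probability density with respect to $\nu$, then
\begin{equation}\label{eq:poincare}
W_2^2(f\nu,\nu)\le C\ell^2\int(f-1)^2\,d\nu.
\end{equation}
This combines the bound $C\ell^2$ on the Poincar\'e constant of $\nu$~\cite{bobkov} with the inequality $W_2(\mu,\nu)\le2\|\mu-\nu\|_{\dot H^{-1}(\nu)}$~\cite{peyre}. The next lemma follows by the multiscale method of~\cite{akt}.

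\begin{lemma}\label{lem:W2}
If $\nu$ has a log-concave density on $[-1,1]^d$ and $\hat\nu$ is the empirical distribution of $m$ independent samples, then $\ea{W_2^2(\hat\nu,\nu)}\le C(m^{-1/2}+m^{-2/d})$.
\end{lemma}

\begin{proof}
Put $\nu^{(j)}=\sum_Q\hat\nu(Q)\nu(\cdot|Q)$, summed over dyadic cubes of generation $j$, so that $\nu^{(0)}=\nu$. Given that $Q$ contains $m_Q\ge1$ samples, the density $f$ of $\nu^{(j+1)}(\cdot|Q)$ with respect to $\nu(\cdot|Q)$ satisfies $\ea{\int(f-1)^2d\nu(\cdot|Q)}\le2^d/m_Q$. Applying~\eqref{eq:poincare} in each cube, with weight $m_Q/m$, gives
\[
\ea{W_2^2(\nu^{(j)},\nu^{(j+1)})}\le C2^{j(d-2)}/m.
\]
Also $W_2(\nu^{(j)},\hat\nu)\le C2^{-j}$. Sum the square roots up to the first $j$ with $2^{jd}\ge m$. The resulting bound on $\ea{W_2^2}$ is $C/m$ for $d=1$, $C\log^2(2m)/m$ for $d=2$, and $Cm^{-2/d}$ for $d\ge3$.
\end{proof}

Split $P'$ by fair coin tosses into independent processes $P^1,P^2$. Let $\hat\mu_0^i,\hat\mu_1^i$ be uniform on the points of $P^i$ in $rB$ and $rB+e$, and let $\hat\mu_0,\hat\mu_1$ be the averages over $i$. These differ from the uniform distributions on the points of $P'$ by $O(N^{-1/2})$ in expected total variation, so \eqref{eq:tv} holds. By convexity and symmetry it suffices to bound $\Ex(\hat\mu^1_0,\hat\mu^1_1)$. We choose the plan using $P^1$ only and route it through $P^2$.

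Cut $B$ into eight slabs of thickness $1/4$ in the $t$-direction. The masses that $\hat\mu_0^1$ and $\nu_0$ give to these slabs differ by $O(N^{-1/2})$ in expectation. Each slab is convex, so the $u$-marginal of its uniform distribution is log-concave. In each slab, condition on the number of points, apply Lemma~\ref{lem:W2} with $d=D-1$, and lift the coupling of the $u$-marginals to the slab. Do the same in $B+e$, and join the two couplings by the translation from $\nu_0$ to $\nu_1$.

This gives a plan $\pi$ from $\hat\mu_0^1$ to $\hat\mu_1^1$. It has $\Delta t\ge1/2$ apart from expected mass $O(N^{-1/2})$, and
\[
\left\langle\int|\Delta u|^2\,d\pi\right\rangle\le C\big(N^{-1/2}+N^{-2/(D-1)}\big)\le C(N^{-1/2}+s),
\]
where we used $k\le N$. By~\eqref{eq:metric}, the same bound holds for $\ea{\int(d_M-\Delta t)\,d\pi}$.

Let $\mathcal A$ be the event of Lemma~\ref{lem:stretch}(i), on which $d_G\le C$ in $U$. Conditionally on $P^1$, apply Lemma~\ref{lem:stretch}(ii) with the process $P^2$ to each pair in the plan. We obtain
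\[
\ea{\Ex(\hat\mu^1_0,\hat\mu^1_1)1_{\mathcal A}}\le C\big(N^{-1/2}+s+\eta^{-1}e^{-ck}\big)\ll\delta^2.
\]
Lemma~\ref{lem:stability} now gives~\eqref{eq:main}.

\section{Noise and stretch prevent convergence}\label{app:necessity}

Let $M$ be locally symmetric, and work in the setting of Theorem~\ref{thm:weighted} or Theorem~\ref{thm:hop}(a), so that $r=1$. We show that \eqref{eq:main} implies~\eqref{eq:noise}. This completes the proof of Theorem~\ref{thm:weighted}.

Assume~\eqref{eq:main}. Then $x$ and $y$ are disconnected with probability $o(\delta^2)$. Setting $\Ex_G=0$ on that event and using~\eqref{eq:LM}, we have
\begin{equation}\label{eq:assumed}
\ea{|L_G+\Ex_G-L_M|}\ll\delta^2.
\end{equation}
Also $k\to\infty$, since with probability at least $e^{-Ck}$ neither $x$ nor $y$ has a Poisson neighbor, and then $\kappa_G=\pm1$. Suppose that \eqref{eq:noise} fails. Pass to a subsequence on which $\max(s,N^{-1/2})\ge c\delta^2$ and both $s\sqrt N$ and $s/\delta^2$ have limits in $[0,\infty]$.

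\subsection{Noise dominates}

Suppose that $s\ll N^{-1/2}$. Then \eqref{eq:balls} gives $b_n\ll N^{-1/2}$. For distance weights, use $k\ge N^{(D-1)/4}$ and $\eta^{-1}\le N$. For $\e_n$-weights, take $\sigma$ to be the geometric mean of the two power laws $s$ and $N^{-1/2}$.

By the central limit theorem for Poisson sums, $\sqrt N(L_G-L_M)$ tends to a centered Gaussian. Its variance is a positive multiple of $\int[(t-1)1_{B+e}-t1_B]^2dz>0$. So the positive part of $L_G-L_M$ has expectation at least $cN^{-1/2}\ge c'\delta^2$. Since $\Ex_G\ge0$, this contradicts~\eqref{eq:assumed}.

\subsection{Stretch dominates}

In the remaining case, $s\ge c\max(\delta^2,N^{-1/2})$. We contradict~\eqref{eq:assumed} by proving that
\begin{equation}\label{eq:two}
\ea{L_G}=L_M+o(s),\qquad\ea{\Ex_G}\ge cs.
\end{equation}

Since $d_G(x,y)\ge1$, no other vertex of $B_G(x,1)$ is reached through $y$. Almost surely, $y$ itself lies in this ball only if $\eta=1$, and then removing it changes $\mu_x^G$ by $O(1/N)$ in expectation. The geodesic reflection at $x$ is a local isometry that reverses $t$ and preserves the law of $B_G(x,1)\setminus\{y\}$. Hence $\ea{\int t\,d\mu_x^G}=O(1/N)$ and $\int t\,d\mu_x^M=0$.

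The same holds at $y$ for the coordinate $t_y$ based at $y$ along the same geodesic. The function $F=t-1-t_y$ is $O(\delta^2)$ on $U$, and
\[
\ea{L_G}-L_M=\left\langle\int F\,d(\mu_y^G-\mu_y^M)\right\rangle+O(1/N).
\]
This is $o(s)$ if $s\gg\delta^2$. Otherwise $s\sim\delta^2$, and \eqref{eq:balls} gives $b_n\to0$, with $\sigma=\delta$ for $\e_n$-weights. Then \eqref{eq:test} again gives $o(s)$.

For the second claim we use a first-moment count of paths, as is standard in first-passage percolation. Define the excess of a directed edge in $U$ as its weight minus its increment of $t$. Fix either endpoint. By~\eqref{eq:metric}, excess at most $a$ forces $|\Delta u|^2\le4\eta a$. It also confines $\Delta t$ to an interval of length $2\eta$ for distance weights, and of length $a$ for $\e_n$-weights. So the other endpoint lies in a set of volume at most $C\eta^D(a/\eta)^p$. Integrating over that endpoint gives, for any constant $A\ge1$,
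\[
N\int\exp\left(-\frac{A\cdot\text{excess}}{s\eta}\right)d\vol\le Ck(s/A)^p=CA^{-p}=:\xi.
\]

Call a self-avoiding path in $U$ \emph{fast} if it has $m\ge1/(2\eta)$ edges and total excess at most $ms\eta/A$. For such a path, the product of the exponential factors above is at least $3^{-m}$. Integrate over its vertices one at a time. If the path visits $x$ or $y$, integrate starting from these fixed vertices, and omit one edge factor if it visits both. For $\xi<1/6$, the expected number of fast paths is then at most
\[
\sum_{m\ge1/(2\eta)}3^m\big(CN\xi^m+Cm^2\xi^{m-1}\big)\le Ck\,\eta^{-D}(3\xi)^{1/(2\eta)}+C.
\]
As $A\to\infty$, the factor $\eta^{-D}(3\xi)^{1/(2\eta)}$ tends to zero uniformly in $\eta\le1$. The ball $B_G(x,1)$ contains the neighbors of $x$, which number at least $ck$ with probability tending to one. We can therefore fix $A$ so that the $\mu_x^G$-mass $Y$ of the starting points of fast paths satisfies $\ea Y\le1/20$ for large $n$.

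Let $z\in B_G(x,1)$ start no fast path, and let $w\in B_G(y,1)$, so that $\Delta t\le3$. Then
\[
d_G(z,w)-\Delta t\ge(s/A)(\Delta t-1/2).
\]
This is immediate if $\Delta t\le1/2$ or if a shortest path leaves $U$. Otherwise that path has at least $\Delta t/\eta$ edges and is not fast. Integrating against an optimal plan gives $\Ex_G\ge(s/A)(L_G-1/2-3Y)$ whenever $x$ and $y$ are connected. Since $\ea{L_G}\to1$, this proves~\eqref{eq:two}.

\section{Convergence and its failure in $\e_n$-weighted RGGs}\label{app:hop}

In the first two subsections we assume~\eqref{eq:cond2a}, take $\sigma$ from~\eqref{eq:sigma}, and let $\hat\mu_0,\hat\mu_1$ be uniform on $P'\cap rB$ and $P'\cap(rB+e)$.

\subsection{Going from vertices to the continuum}

\begin{lemma}\label{lem:aniso}
On an overwhelming event, for $i=0,1$ there is a coupling of $\hat\mu_i$ and $\nu_i$ in which all displacements satisfy $|\Delta t|\le C\sigma$ and $|\Delta u|\le C\sqrt\sigma$.
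\end{lemma}

\begin{proof}
We use the following matching bound. For each $K$, with probability $1-O(m^{-K})$, the empirical distribution of $m$ uniform points in the unit ball of $\R^d$ can be coupled to the uniform distribution with all displacements at most $C_Km^{-1/\max(2,d)}\log m$. For $d\ge2$ this follows from Theorem~1.1 of~\cite{slepcev}, and for $d=1$ from the Dvoretzky-Kiefer-Wolfowitz inequality.

Take $i=0$ and write $u=R(t)\hat u$, where $R(t)=\sqrt{r^2-t^2}$. Under $\nu_0$, $\hat u$ is uniform in the unit ball of $\R^{D-1}$ and independent of $t$. Cut $rB$ into slabs of equal thickness in $[\sigma,2\sigma]$, and let $R_j\ge c\sqrt\sigma$ be the maximum of $R$ in slab $j$. The mass $\pi_j$ of this slab is comparable to $\sigma R_j^{D-1}$, so $N\pi_j\ge cn^a$.

First match the coordinates $\hat u$ within each slab. The resulting displacement of $u$ is at most
\[
CR_j(N\sigma R_j^{D-1})^{-1/\max(2,D-1)}\log n\le C(N\sigma)^{-1/\max(2,D-1)}\log n\ll\sqrt\sigma,
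\]
by~\eqref{eq:sigma} and $N\ge k$. Resample $t$ from its conditional law in the slab. Now $\hat u$ is uniform and independent of $t$.

It remains to correct the masses of the slabs. At either face of slab $j$, the smaller tail of the law of $t$ has mass at most $CR_j^{D+1}$. On an overwhelming event, the empirical distribution function there is off by at most $(R_j^{D+1}/N)^{1/2}\log n$. This is $o(\pi_j)$, because $N\sigma^2R_j^{D-3}\ge cn^a$ by~\eqref{eq:sigma}. So the monotone coupling in $t$, with $\hat u$ fixed, moves mass only within a slab or to an adjacent one. Finally, $|R(t)-R(t')|\le\sqrt{2|t-t'|}$.
\end{proof}

Any plan from $\nu_0$ to $\nu_1$ now induces a plan from $\hat\mu_0$ to $\hat\mu_1$. By~\eqref{eq:metric} and Lemma~\ref{lem:stretch}(i), a continuum move with $\Delta t\ge1/2$ induces a move of graph cost at most
\begin{equation}\label{eq:cost}
\eta\left\lceil\frac{\Delta t+6|\Delta u|^2+\sigma_1}{\eta}\right\rceil,\qquad\sigma_1=C\sigma.
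\end{equation}
Any other move costs $O(1)$. Also $L(\hat\mu_0,\hat\mu_1)=1+O(\sigma)$.

Suppose that $1/\eta$ is an integer. Translation by $(1-\sigma_1)e$ matches all but $O(\sigma)$ of the mass of $\nu_0$ to $\nu_1$, and its cost~\eqref{eq:cost} is exactly $1$. Hence $\Ex(\hat\mu_0,\hat\mu_1)\le C\sigma\ll\delta^2$ on an overwhelming event. Lemma~\ref{lem:stability} proves sufficiency in Theorem~\ref{thm:hop}(a).

\subsection{The cost of rounding: upper bound}

The first condition in~\eqref{eq:cond2b} says that $\eta^\gamma\ll\delta^2$. Sufficiency in Theorem~\ref{thm:hop}(b) therefore follows in the same way from the next lemma.

\begin{lemma}\label{lem:round}
For small $\eta$ there is a plan from $\nu_0$ to $\nu_1$ with $\Delta t=1+O(\eta)$ under which the mean of~\eqref{eq:cost} is at most $1+\sigma_1+C\eta^\gamma$.
\end{lemma}

\begin{proof}
We move mass slightly sideways so that the phase $\theta=t\bmod\eta$ becomes almost uniform on each line parallel to $e$. A uniform phase can then be shifted by any amount.

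Describe $u$ by its direction and by the half-length $\ell=\sqrt{r^2-|u|^2}$ of the chord through it. Under $\nu_0$, the pair $(t,\ell)$ has density $g(\ell)1_{|t|\le\ell}$, where $g(\ell)$ is proportional to $\ell(r^2-\ell^2)^{(D-3)/2}$. Counting the points of phase $\theta$ in $[-\ell,\ell]$ shows that $(\theta,\ell)$ has density $f_\theta(\ell)/\eta$, where
\[
f_\theta(\ell)=[2\ell+\eta S_0(\ell/\eta)]\,g(\ell),\qquad S_0(a)=1-\{a-\theta/\eta\}-\{a+\theta/\eta\},
\]
and braces denote fractional parts. The function $S_0$ is periodic with mean zero. Let $S_1,S_2$ be its successive periodic primitives with mean zero. All three are bounded uniformly in $\theta$. Evaluating them at $\ell/\eta$, put
\[
J=\eta^2S_1g-\eta^3S_2g',\qquad\text{so that}\qquad J'=\eta S_0g-\eta^3S_2g''.
\]
Let $K$ be a large constant and $I=[K\eta,r-K\eta]$. Take a cutoff $0\le\chi\le1$ supported in $I$, equal to $1$ on $[2K\eta,r-2K\eta]$, with $|\chi'|\le1/\eta$. Define $\tilde f_\theta=f_\theta-(\chi J)'$. Then
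\begin{equation}\label{eq:ftilde}
\tilde f_\theta-2\ell g=(1-\chi)\eta S_0g-\chi'J+\chi\eta^3S_2g''.
\end{equation}

On $I$ we have $|g'|\le Cg/\eta$, $|g''|\le Cg/\eta^2$, and $|J|\le C\eta^2g$, with $C$ independent of $K$. For large $K$, both $f_\theta$ and $\tilde f_\theta$ therefore lie between $\ell g$ and $3\ell g$ on $I$. They agree outside $I$ and have equal mass. The first two terms on the right of~\eqref{eq:ftilde} are $O(\eta g)$ and vanish farther than $2K\eta$ from the endpoints. Moreover, $\int_I|g''|\le C(1+\eta^{(D-5)/2})$; no logarithm appears for $D=5$, since $g$ is then a polynomial. Hence
\begin{equation}\label{eq:phase}
\int_0^r|\tilde f_\theta-2\ell g|\,d\ell\le C(\eta^3+\eta^{(D+1)/2})\le C\eta^{\gamma-1}.
\end{equation}

For each $\theta$, let $\ell\mapsto\ell'$ be the identity outside $I$, and on $I$ the increasing map that takes $f_\theta$ to $\tilde f_\theta$. It satisfies $\int_\ell^{\ell'}\tilde f_\theta=\chi(\ell)J(\ell)$. The function $\ell g$ varies by a bounded factor on subintervals of $I$ of length $\eta$. So $|\ell'-\ell|\le C\eta^2/\ell\le\eta$ on $I$ if $K$ is large. The square of the corresponding change in $|u|$ is at most
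\[
\xi(\ell'):=\frac{C\eta^4}{r-\ell'}\,1_I(\ell').
\]
The mean of $\xi(\ell')$ is at most $C\eta^4\int_I(r-\ell)^{(D-5)/2}d\ell\le C\eta^\gamma$.

We now couple two points $z,\tilde z$, each with law $\nu_0$, and send $z$ to $\tilde z+e$. Give them the same direction of $u$ and the same label $\ell'$. Then $|\Delta u|^2\le4\xi(\ell')$. By~\eqref{eq:phase}, the conditional law of $\theta$ given $\ell'$ is on average within $C\eta^{\gamma-1}$ of uniform in total variation. We can therefore couple the phases so that
\[
\tilde\theta+1-\theta+24\xi(\ell')+\sigma_1\in\eta\mathbb Z
\]
except with probability $C\eta^{\gamma-1}$.

Given the phases and $\ell'$, each of $t,\tilde t$ is uniform on a progression of step $\eta$ whose endpoints are within $2\eta$ of $\pm\ell'$. Couple them monotonically, so that $\Delta t=1+O(\eta)$. The cost~\eqref{eq:cost} is at most $\Delta t+24\xi(\ell')+\sigma_1$, plus $\eta$ on the exceptional event. The mean of $\Delta t$ is $1$, and the lemma follows.
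\end{proof}

\subsection{The cost of rounding: lower bounds}

By Appendix~\ref{app:necessity}, the last two conditions in~\eqref{eq:cond2a} are necessary in part (a). They are also necessary in part (b), because every pair of exponents is realized by sequences with integer ratio. So we assume~\eqref{eq:noise} from now on.

If $\psi$ is $1$-Lipschitz for $d_M$, then $\eta\lfloor\psi/\eta+\theta\rfloor$ is $1$-Lipschitz for $d_G$, for every $\theta$. Its integral against $\mu_y^G-\mu_x^G$ is a $1$-periodic function $H(\theta)\le W_G$. Averaging $H$ against $1+\cos(2\pi j\theta+\varphi)$, with a suitable $\varphi$, shows that $\sup H$ is at least the mean of $H$ plus the modulus of its $j$th Fourier coefficient. That is, for every integer $j\ge1$,
\[
W_G\ge\int\psi\,d(\mu^G_y-\mu^G_x)+\frac{\eta}{2\pi j}\left|\int\exp(2\pi ij\psi/\eta)\,d(\mu^G_y-\mu^G_x)\right|.
\]
It is enough to define $\psi$ on $U$, since Lipschitz functions extend to $M$. By~\eqref{eq:test} and~\eqref{eq:LM}, the convergence~\eqref{eq:main} would imply
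\begin{equation}\label{eq:fourier}
\int\psi\,d(\mu^M_y-\mu^M_x)+\frac{\eta}{2\pi j}\left|\int\exp(2\pi ij\psi/\eta)\,d(\mu^M_y-\mu^M_x)\right|\le L_M+o(\delta^2).
\end{equation}

We need one fact about Bessel functions. The integral $\int_{-1}^1\exp(i\omega t)(1-t^2)^{\nu-1/2}dt$ is a positive multiple of $\omega^{-\nu}J_\nu(\omega)$, and
\begin{equation}\label{eq:bessel}
J_\nu(\omega)=\sqrt{\frac{2}{\pi\omega}}\left[\cos\varphi-\frac{4\nu^2-1}{8\omega}\sin\varphi+O(\omega^{-2})\right],\qquad\varphi=\omega-\frac{\nu\pi}2-\frac\pi4.
\end{equation}

\emph{A bounded number of hops.} If $\alpha=\beta$ in part (a), then eventually $\eta=1/m$ for a fixed integer $m$. Take $\psi=t$ and $\omega=2\pi jm$. The first integral in~\eqref{eq:fourier} is $L_M$. By~\eqref{eq:LM}, the second is
\[
-\frac{i\omega\delta^2}{2}\int\exp(i\omega t)\,q(u)\,d\nu_0+O(\delta^3).
\]
Integrating over $u$ shows that the last integral is a nonzero multiple of $\Ric(v,v)J_{D/2+1}(2\pi jm)$. In~\eqref{eq:bessel}, $\varphi\bmod2\pi$ does not depend on $j$, so this Bessel value is nonzero for a large fixed $j$. Thus \eqref{eq:fourier} fails whenever $\Ric(v,v)\ne0$. This completes the proof of part (a), and shows that $\alpha>\beta$ is necessary in part (b).

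\emph{Half-integer ratios.} Let $\alpha>\beta$, let $M$ be a flat torus, and choose sequences with $1/\eta=m+1/2$ for integers $m\to\infty$. Then $r=m\eta$ and $L_M=1$. Take
\[
\psi=(1-\tau)t+F(u),\qquad|\nabla F|^2\le\tau=O(\eta^4),\qquad\omega=2\pi(1-\tau)/\eta.
\]
This $\psi$ is $1$-Lipschitz, and $|\exp(i\omega)-1|\to2$. With $j=1$, the left side of~\eqref{eq:fourier} is therefore at least
\[
1-\tau+\frac{\eta}{2\pi}|Z|,\qquad Z=\int\exp(2\pi i\psi/\eta)\,d\nu_0.
\]

For $D\le4$, take $\tau=0$ and $F=0$. Then $Z$ is a constant multiple of $m^{-D/2}J_{D/2}(2\pi m)$. Since $\cos[(D+1)\pi/4]\ne0$, Eq.~\eqref{eq:bessel} gives $|Z|\ge c\eta^{(D+1)/2}$.

For $D\ge5$, fix a smooth nonzero function $\chi\ge0$ supported in $|u|\le1/2$. Take $F=a_0\eta^3\chi(u)\sin(\omega\ell(u))$ and $\tau=Ca_0^2\eta^4$, where $\ell(u)=\sqrt{r^2-|u|^2}$ and $0<a_0\le1$. Integrating over $t$ gives
\[
\operatorname{Im}Z=\frac{2}{\omega\,\vol(rB)}\int\sin(\omega\ell)\,\sin\!\big(2\pi a_0\eta^2\chi\sin(\omega\ell)\big)\,du\ge ca_0\eta^3,
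\]
because $\int\chi\sin^2(\omega\ell)\,du\to\frac12\int\chi\,du$. Choose $a_0$ so small that the gain, which is linear in $a_0$, is at least $2\tau$.

In both cases the left side of~\eqref{eq:fourier} is at least $1+c\eta^\gamma$. Convergence thus requires $\eta^\gamma\ll\delta^2$, which completes the proof of Theorem~\ref{thm:hop}.

\section{Convergence in ultrasparse RGGs}\label{app:sparse}

Here we prove Theorem~\ref{thm:sparse}. We now measure lengths in units of $\e=\e_n$, so the rate is $\lambda$ and the connection radius is $1$. Put
\[
\Lambda=\delta_n/\e,\qquad\rho=\e^{-1/(4D+8)},\qquad\tau=\rho^{-1/4}.
\]
The assumption on $\beta$ gives $\tau\ll\delta_n^2$ and $\e^{-1/2}\le\Lambda\le\e^{-1}$. In particular, $\rho^2\le\tau\Lambda$.

\subsection{Small patches}

For $\lambda>\lambda_c$, the RGG in $\R^D$ has a unique infinite component $\mathcal C$. An added vertex belongs to it with some probability $\vartheta>0$. We use the following known facts. There is a constant $\zeta\ge1$ such that, for every $K$, each of these events has probability $O(\ell^{-K})$ as $\ell\to\infty$:
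\begin{enumerate}
\item The ball $B(0,\ell)$ contains no point of $\mathcal C$~\cite{yao}.
\item A finite component of Euclidean diameter at least $\ell$ meets $B(0,1)$~\cite{penrose}.
\item For a given $z$ with $|z|=\ell$, the hop distance between the points of $\mathcal C$ nearest to $0$ and to $z$ differs from $\zeta\ell$ by more than $\ell^{2/3}$.
\end{enumerate}
The third is a weak form of the moderate deviation and expectation bounds in Theorems~1.2 and~1.3 of~\cite{delima}, with all passage times equal to $1$.

Take a union bound over a polynomially fine grid. Except with probability $O(\rho^{-K})$, the grid is much finer than all distances between the vertices involved. So with probability $1-O(\rho^{-K})$ the following hold in $B(0,11\rho)$. Every point is within $\sqrt\rho$ of $\mathcal C$. Every component of diameter at least $\sqrt\rho/2$ that meets the ball is $\mathcal C$. Any $z,w\in\mathcal C$ with $|z-w|\ge\rho/4$ have hop distance within $\rho^{3/4}$ of $\zeta|z-w|$. By the Mecke formula, translation invariance, and the Cauchy-Schwarz inequality, the same holds in $B(0,10\rho)$ after one vertex is added at any prescribed position.

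Call a vertex of $G$ \emph{large} if its component contains a vertex at distance more than $\sqrt\rho$ from it. Call $o\in M$ \emph{good} if
\begin{itemize}
\item every point of $B_M(o,8\rho)$ is within $2\sqrt\rho$ of a large vertex, and
\item all large vertices $z,w\in B_M(o,9\rho)$ with $d_M(z,w)\ge\rho/2$ satisfy $|d_G(z,w)-\zeta d_M(z,w)|\le2\rho^{3/4}$.
\end{itemize}
Otherwise call $o$ \emph{bad}. Since edges have length at most $1$, this event depends only on the vertices in $B_M(o,C_0\rho)$, for a constant $C_0$. That ball contains at most one of $x,y$.

In normal coordinates on this ball, distances and volumes are Euclidean up to factors $1+O(\rho^2\e^2)$. Couple the Poisson process with a Euclidean one. The expected number of vertices and edges present in only one of the two graphs is $O(\rho^{D+2}\e^2)=O(\e^{7/4})$. Therefore
\begin{equation}\label{eq:bad}
\mathrm{Prob}[o\text{ is bad}]\le C\e^{7/4}.
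\end{equation}
By the same coupling, a vertex added farther than $C_0\rho$ from $x$ and $y$ is large with probability $\vartheta+O(\e^{7/4})$. The same is true of $x$ and $y$ themselves.

Fix a maximal $\rho$-separated net in $M$, and assign each vertex to its nearest net point.

\subsection{Long distances}

\emph{Lower bound.} The events in~\eqref{eq:bad} have dependence range $O(\rho)$. So, for a constant $C_1$, a given ball of radius $3\rho^2$ contains $C_1j$ bad net points with probability at most $(C\rho^D\e^{7/4})^j\le(C\e^{3/2})^j$. Take $j=D+1$ and sum over the $O(\e^{-D})$ balls centered at net points. With probability $1-O(\e)$, every ball of radius $2\rho^2$ contains only $O(1)$ bad net points.

Consider a path that starts at $z$ and reaches distance $\rho^2$ from $z$. For each integer $0\le i<\lfloor\rho\rfloor$, take the subpath that starts at the first vertex at distance at least $i\rho$ from $z$, and stops on first reaching distance $\rho-2$ from its own start. These subpaths are disjoint, and their endpoints are large. Each net point is assigned at most four of their starting points. So all but $O(1)$ of them have at least $\zeta\rho-C\rho^{3/4}$ edges, and the whole path has at least $\zeta\rho^2(1-C\tau)$ edges. Cutting an arbitrary path into such pieces gives
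\begin{equation}\label{eq:lower}
d_G(z,w)\ge\zeta(1-C\tau)\,d_M(z,w)-C\tau\Lambda\qquad\text{for all vertices }z,w.
\end{equation}

\emph{Upper bound.} Call a pair of net points in $B_M(x,4\Lambda)$ \emph{clear} if they are at least $10\rho$ apart and all net points within $2\rho$ of the geodesic between them are good. Call a pair of vertices clear if their net points form a clear pair. Divide the geodesic into pieces with lengths in $[3\rho,6\rho]$, and choose a large vertex within $2\sqrt\rho$ of each interior division point. Chaining these vertices gives
\begin{equation}\label{eq:upper}
d_G(z,w)\le\zeta d_M(z,w)+C\tau\Lambda\qquad\text{for all clear pairs of large vertices.}
\end{equation}

By~\eqref{eq:bad}, a pair of net points at least $10\rho$ apart fails to be clear with probability at most $C\Lambda\e^{7/4}\le C\e^{3/4}$. Closer pairs form a fraction $O((\rho/\Lambda)^D)=O(\e^{1/2})$ of all pairs. On an overwhelming event, each net point is assigned at most $C\rho^D$ vertices. By Markov's inequality, the following hold in $B_M(x,3\Lambda)$ with probability $1-O(\e^{1/4})$:
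\begin{itemize}
\item the pair $x,y$ is clear;
\item all but $C\e^{1/2}\Lambda^D$ vertices form clear pairs with both $x$ and $y$;
\item all but $C\e^{1/2}\Lambda^{2D}$ pairs of vertices are clear.
\end{itemize}
On this event, $x$ and $y$ are connected exactly when both are large. The events that $x$ is large and that $y$ is large are independent, so the probability of connection tends to $\vartheta^2$. When they are connected, $h=\zeta\Lambda(1+O(\tau))$.

\subsection{Balls and transport}

Partition $B_M(x,3\Lambda)$ into $O(\tau^{-D})$ cells $Q$ of diameter at most $\tau\Lambda$ and volume at least $c(\tau\Lambda)^D$. The number of large vertices in $Q$ has mean $\lambda\vartheta\,\vol(Q)(1+O(\e^{7/4}))+O(\rho^D)$. Its variance is at most $C\rho^D\vol(Q)$, because largeness is determined within distance $\rho$. By Chebyshev's inequality, all these counts equal $\lambda\vartheta\,\vol(Q)(1+O(\tau))$, except with probability at most
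\[
C\tau^{-D}\frac{\rho^D}{\tau^2(\tau\Lambda)^D}\le C(\rho^2/\Lambda)^D\le C\e^{3/4}.
\]

Assume that all the events above occur and that $x$ and $y$ are connected. The ball $B_G(x,h)$ consists of large vertices. By~\eqref{eq:lower}, it lies in $B_M(x,(1+C\tau)\Lambda)$. By~\eqref{eq:upper}, it contains all but $C\e^{1/2}\Lambda^D$ of the large vertices in $B_M(x,(1-C\tau)\Lambda)$. Let $\tilde\mu_x$ spread the mass $\mu_x^M(Q)$ uniformly over the large vertices of each cell $Q$. Then $\|\mu_x^G-\tilde\mu_x\|\le C\tau$ and $W_M(\tilde\mu_x,\mu_x^M)\le\tau\Lambda$. The same holds at $y$. With~\eqref{eq:lower}, this gives
\[
W_G(\mu_x^G,\mu_y^G)\ge\zeta W_M(\mu_x^M,\mu_y^M)-C\tau\Lambda.
\]

For the reverse inequality, take an optimal plan from $\mu_x^M$ to $\mu_y^M$. Spread its mass on each $Q\times Q'$ uniformly over the pairs of large vertices there. This is a plan from $\tilde\mu_x$ to $\tilde\mu_y$ in which each pair has mass at most $C(\tau\Lambda)^{-2D}$. Pairs that are not clear thus carry mass at most $C\e^{1/2}\tau^{-2D}\le C\tau$. Delete them, and delete a further mass $O(\tau)$ so that the marginals are dominated by $\mu_x^G$ and $\mu_y^G$. Bound the cost of what remains by~\eqref{eq:upper}. The unmatched parts of $\mu_x^G$ and $\mu_y^G$ can be joined through $x$ and $y$, at cost at most $3h$ per unit mass. Hence
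\[
W_G(\mu_x^G,\mu_y^G)\le\zeta W_M(\mu_x^M,\mu_y^M)+C\tau\Lambda.
\]

Dividing by $h$ cancels $\zeta$ and gives $\kappa_G^*=\kappa_M+O(\tau)$. Conditionally on $x$ and $y$ being connected, this fails with probability $O(\e^{1/4})=O(\tau)$, and $|\kappa_G^*|\le2$ always. Since $\tau\ll\delta_n^2$, Theorem~\ref{thm:sparse} follows from~\eqref{eq:ollivier}.

\end{document}
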